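\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Adj}{\operatorname{Adj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ha}{\mathcal{H}}

\begin{document}

\title{Quasiconvex problems of nonlinear elasticity
in classes of mappings with finite distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

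\begin{abstract}
We minimize the functional
$$
I(\varphi)=\int\limits_\Omega W(x,D\varphi)\,dx
$$
over mappings $\varphi\in W^1_n(\Omega)$ with homeomorphic boundary data whose distortion is bounded pointwise by a given function $M$. Molchanova and Vodop$'$yanov obtained a homeomorphic minimizer for polyconvex $W$ when $M\in L_s(\Omega)$, $s>n-1$, bounds the outer distortion. We show that for $n\neq4$ polyconvexity can be replaced by quasiconvexity, which is necessary for lower semicontinuity. The energy may blow up as $\det F\to0_+$. Its growth is restricted only by a doubling condition on cones of bounded distortion. In every dimension it suffices that $M$ bound the inner distortion and satisfy
$\varliminf_{T\to\infty}(\log T)^{-1}\int_\Omega\min\{M,T\}\,dx=0$.
No weaker condition on the distribution function of $M$ is sufficient.\\
{\bf Keywords:} nonlinear elasticity, quasiconvexity, mapping with finite distortion, bi-Lipschitz truncation, global invertibility.
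\end{abstract}

\section{Introduction}

An equilibrium of a hyperelastic body occupying a domain $\Omega\subset\R^n$, $n\geq2$, is sought as a minimizer of the total energy
$$
I(\varphi)=\int\limits_\Omega W(x,D\varphi)\,dx .
$$
Morrey \cite{Mor} identified {\it quasiconvexity} of $W(x,\cdot)$ as the property governing the weak lower semicontinuity of $I$. His theorem and its refinements, such as \cite{AF}, bound $W$ from above by a power of $|F|$. This excludes the physical requirement
\begin{equation}\label{barrier}
W(x,F)\to\infty\quad\text{as }\det F\to0_+ .
\end{equation}
Ball \cite{Ball77} accommodated \eqref{barrier} by assuming the stronger property of {\it polyconvexity}, and in \cite{Ball81} he obtained minimizers that are homeomorphisms. Existence for quasiconvex energies satisfying \eqref{barrier} is Problem~1 in his list \cite{Ball02}. The difficulty is that the usual proof corrects the boundary values of a sequence by convex combinations, which do not preserve the sign of the Jacobian.

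Molchanova and Vodop$'$yanov \cite{MV15} proposed to control the deformations through their distortion. For a matrix with $\det F>0$, the {\it outer} and {\it inner distortions} are
$$
K_O(F)=\frac{|F|^n}{\det F},\qquad
K_I(F)=\frac{|\Adj F|^n}{(\det F)^{n-1}}=|F^{-1}|^n\det F,
$$
where $|\cdot|$ is the operator norm. Both are set equal to $1$ at $F=0$ and to $\infty$ at all remaining matrices. The main theorem of \cite{MV15} assumes that $W$ is polyconvex and that
$$
W(x,F)\geq\alpha\bigl(|F|^n+(\det F)^r\bigr)+g(x),\qquad \alpha>0,\ r>1,\ g\in L_1(\Omega).
$$
It gives a homeomorphic minimizer among the mappings with prescribed homeomorphic boundary values that satisfy
\begin{equation}\label{old}
K_O(D\varphi(x))\leq M_0(x),\qquad M_0\in L_s(\Omega),\quad s>n-1 .
\end{equation}

Related existence theorems weaken the summability assumptions and keep polyconvexity. Iwaniec and Onninen \cite{IO} work with homeomorphisms of integrable inner distortion. The paper \cite{MV20} drops the term $(\det F)^r$ and bounds a Lebesgue norm of $K_I$. Dutta and Schl\"omerkemper \cite{DS} treat $K_O\in L_{n-1}$ under the Ciarlet--Ne\v{c}as condition. On the topological side, a quasi-light $W^1_n$-mapping with finite distortion is open and discrete if $K_I\in L_1$ (Rajala \cite{Raj}). The same holds if $K_O^{n-1}$ belongs to $L/\log L$ or to a similar Orlicz class satisfying a sharp divergence condition and some regularity assumptions (Hencl and Koskela \cite{HK05}).

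Much less is known without polyconvexity. In the plane, Bene\v{s}ov\'a and Kru\v{z}\'ik \cite{BKr} treated uniformly bi-Lipschitz sequences, and Bene\v{s}ov\'a and Kampschulte \cite{BKa} treated uniformly quasiconformal ones. Also in the plane, Astala, Faraco, Guerra, Koski and Kristensen \cite{AFGKK} allow unbounded distortion for the sum of a polyconvex and a {\it principally} quasiconvex function, which is a strengthening of Morrey's notion. In higher dimensions, the relaxation theorem of Conti and Dolzmann \cite{CD} assumes that the quasiconvex envelope is polyconvex. The results of Koumatos, Rindler and Wiedemann \cite{KRW} concern $W^1_p$ with $p<n$ and give no injectivity. We know of no existence theorem for homeomorphic minimizers in dimension three that covers general quasiconvex energies satisfying \eqref{barrier}.

In this article we prove such a theorem for the class
\begin{multline}\label{classA}
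\A=\{\varphi\in W^1_n(\Omega):\ I(\varphi)<\infty,\ K_I(D\varphi(x))\leq M(x)\text{ a.e. in }\Omega,\\
\varphi|_\Gamma=\overline\varphi|_\Gamma\},
\end{multline}
where $\Gamma=\partial\Omega$ and the measurable function $M:\Omega\to[1,\infty)$ satisfies
\begin{equation}\label{condM}
\varliminf_{T\to\infty}\frac1{\log T}\int\limits_\Omega\min\{M(x),T\}\,dx=0 .
\end{equation}
The quasiconvex part of the energy is required to be {\it moderate}. This is a doubling property (Definition~\ref{def:mod}) that follows from Ball's condition $|DW(F)F^T|\leq C(1+W(F))$. Our main result is the following; the hypotheses are given in full in Section~\ref{sec:exist}.

\begin{theorem}\label{thm:intro}
Let $W(x,\cdot)$ be the sum of a polyconvex function and a moderate quasiconvex function, the latter being zero if $n=4$. Let $W(x,F)\geq\alpha|F|^n+g(x)$, and let $M$ satisfy \eqref{condM}. If $\overline\varphi:\overline\Omega\to\overline{\Omega'}$ is a homeomorphism and $\A\neq\emptyset$, then $I$ attains its infimum on $\A$. Every minimizer is a homeomorphism of $\overline\Omega$ onto $\overline{\Omega'}$.
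\end{theorem}

The theorem of \cite{MV15} is the special case in which the quasiconvex summand vanishes and $M=M_0^{n-1}$ (Remark~\ref{rem:old}). Both of the weakened hypotheses are optimal. Quasiconvexity is necessary for lower semicontinuity. If \eqref{condM} fails, then the theorem fails for some rearrangement of $M$. Condition \eqref{condM} holds for $M\in L/\log L$, and it does not even imply that $\log M$ is integrable (Remark~\ref{rem:M}).

Thus, for moderate energies and $n\neq4$, Ball's problem has a positive answer under a pointwise bound on the distortion. We do not settle the problem without such a bound, nor the quasiconvex case in dimension four.

To prove semicontinuity we truncate within the class of homeomorphisms. As in Acerbi and Fusco \cite{AF}, a mapping is changed only where certain maximal functions are large. On that set we use the approximation theorem of Tukia and V\"ais\"al\"a \cite{TV}, which rests on Sullivan's work \cite{Sul} and causes the restriction $n\neq4$. The boundary values are corrected by a theorem of Edwards and Kirby \cite{EK}. These topological results give no explicit constants. Our task is to obtain constants independent of the truncation level, and the pointwise bound on the distortion makes this possible.

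Section~2 defines the energies considered, and Section~3 states the results that we quote. Section~4 contains the existence theorem and its proof. Section~5 gives a family of admissible energies and two examples showing optimality.

\section{The concept of quasiconvexity}

Let $\M^n$ be the set of $n\times n$ matrices and $\M^n_+$ the subset with positive determinant. We write $B_r=B(0,r)$, and $(f)_B$ denotes the mean value of $f$ over $B$. For $\kappa\geq1$ consider the closed cone
$$
Q_\kappa=\{F\in\M^n:\ |F|^n\leq\kappa\det F\}.
$$
Comparing singular values gives $K_I\leq K_O^{n-1}$ and $K_O\leq K_I^{n-1}$. Hence
\begin{equation}\label{cone}
\{F:K_I(F)\leq m\}=\{F\in Q_{m^{n-1}}:\ |\Adj F|^n\leq m(\det F)^{n-1}\},
\end{equation}
and this set is closed.

\subsection{Polyconvex and quasiconvex functions}

\begin{definition}
A function $\M^n\to\R\cup\{\infty\}$ is {\it polyconvex} if it is a convex lower semicontinuous function of the list of all minors of $F$.

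Let $V:\M^n\to[0,\infty]$ be a Borel function that is finite and continuous on $\M^n_+$. We call $V$ {\it quasiconvex} if
\begin{equation}\label{qc}
|B_1|\,V(A)\leq\int\limits_{B_1}V(D\psi)\,dx
\end{equation}
for all $A\in\M^n_+$ and all bi-Lipschitz $\psi:\overline{B_1}\to\R^n$ with $\psi(x)=Ax$ on $\partial B_1$.
\end{definition}

Only values of $V$ on $\M^n_+$ occur in \eqref{qc}. The condition follows from the usual quasiconvexity with Lipschitz test functions \cite{BM}, also when $V=\infty$ outside $\M^n_+$.

\subsection{Moderate functions}

\begin{definition}\label{def:mod}
A function $V$ that is finite and nonnegative on $\M^n_+$ is {\it moderate} if for every $\kappa\geq1$ there is a constant $C$ such that
\begin{equation}\label{mod}
1+V(F)\leq C(1+V(G))
\end{equation}
for all $F,G\in Q_\kappa\setminus\{0\}$ with $\frac12|G|\leq|F|\leq2|G|$.
\end{definition}

By iteration, the number $2$ may be replaced by any larger constant. The definition allows arbitrary power growth as $|F|\to\infty$ and as $\det F\to0_+$. It does not restrict the growth in the distortion at all.

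Suppose that $V\in C^1(\M^n_+)$ satisfies the condition from \cite{Ball02},
\begin{equation}\label{ballcond}
|DV(F)F^T|\leq C(1+V(F)).
\end{equation}
Join the identity matrix $\Id$ to $H\in\M^n_+$ by a path and apply Gronwall's inequality. This gives
\begin{equation}\label{gronwall}
1+V(HF)\leq c(H)(1+V(F)),
\end{equation}
where $c$ is locally bounded on $\M^n_+$ and $c(H)\to1$ as $H\to\Id$. In \eqref{mod} the matrix $FG^{-1}$ ranges over a compact subset of $\M^n_+$. Therefore \eqref{gronwall} implies that $V$ is moderate.

\section{Preliminaries}

An {\it embedding} is a continuous injective mapping. A mapping $\varphi\in W^1_n(\Omega)$ has {\it finite distortion} if $K_O(D\varphi)<\infty$ a.e. Its Jacobian is denoted by $J(x,\varphi)$, and $N_\varphi(y)$ is the number of preimages of $y$ in $\Omega$.

\begin{theorem}[\cite{VG,HK14,FG}]\label{thm:fd}
A mapping $\varphi\in W^1_n(\Omega)$ with finite distortion has a continuous representative, which is differentiable a.e. Families of such mappings that are bounded in $W^1_n(\Omega)$ are locally equicontinuous. For every Borel function $\theta\geq0$,
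\begin{equation}\label{area}
\int\limits_\Omega\theta(x)J(x,\varphi)\,dx=\int\limits_{\R^n}\sum_{x\in\varphi^{-1}(y)}\theta(x)\,dy .
\end{equation}
If $\Omega$ is bounded and $\varphi\in C(\overline\Omega)$, then $N_\varphi(y)=\deg(\varphi,\Omega,y)$ for almost all $y\notin\varphi(\partial\Omega)$.
\end{theorem}

\begin{theorem}[\cite{Ball77,Resh,Mul,Dac}]\label{thm:minors}
Let $\varphi_k,\varphi\in W^1_n(\Omega)$.
\begin{enumerate}
\item If $\varphi_k\to\varphi$ weakly in $W^1_n(\Omega)$ and $J(\cdot,\varphi_k)\geq0$, then every minor of $D\varphi_k$ converges to the same minor of $D\varphi$ weakly in $L_1$ on compact subsets of $\Omega$.
\item If $\varphi_k\to\varphi$ weakly in $W^1_{q,\loc}(\Omega)$ with $q>\frac{n^2}{n+1}$, then $J(\cdot,\varphi_k)\to J(\cdot,\varphi)$ in the sense of distributions.
\end{enumerate}
\end{theorem}

\begin{theorem}[Young measures, see \cite{Ped}]\label{thm:young}
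Let $\Omega$ be bounded. A bounded sequence $F_k\in L_n(\Omega;\M^n)$ has a subsequence that generates a family of probability measures $\nu_x$ on $\M^n$ with finite $n$th moments. This means that $\theta(F_k)\to\langle\nu_x,\theta\rangle$ weakly in $L_1(D)$ whenever $\theta$ is continuous and the functions $\theta(F_k)$ are equi-integrable on $D\subset\Omega$. If $W(x,F)$ is jointly measurable, lower semicontinuous in $F$, and bounded below by an integrable function of $x$, then
$$
\int\limits_\Omega\langle\nu_x,W(x,\cdot)\rangle\,dx\leq\varliminf_{k\to\infty}\int\limits_\Omega W(x,F_k)\,dx .
$$
\end{theorem}

Let $\K_\kappa$ be the set of restrictions to $\overline{B_2}$ of the embeddings $w\in W^1_{n,\loc}(B_4)$ with $Dw\in Q_\kappa$ a.e., $w(0)=0$ and $|w(B_1)|=|B_1|$. It contains the identity.

\begin{theorem}[see \cite{Resh,Vai}]\label{thm:qr}
The set $\K_\kappa$ is compact in $C(\overline{B_2})$. A nonconstant mapping $w\in W^1_{n,\loc}(B_4)$ with $Dw\in Q_\kappa$ a.e.\ is open, discrete and sense preserving.
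\end{theorem}

In particular, if such a mapping $w$ is a locally uniform limit of embeddings, then it is injective. Indeed, if $w$ took the same value at two points, stability of the degree would force the approximating mappings to take this value near both points.

We use two standard inequalities on a sphere $S\subset\R^n$, with constants independent of the radius. The first is Morrey's inequality, valid for $p>n-1$:
\begin{equation}\label{morrey}
|w(y)-w(z)|\leq C|y-z|^{1-\frac{n-1}p}\|\nabla w\|_{L_p(S)} .
\end{equation}
The second holds for $w\in W^1_1(S)$ and almost all $y\in S$:
\begin{equation}\label{potential}
|w(y)-(w)_S|\leq C\int\limits_S|\nabla w(z)|\,|y-z|^{2-n}\,d\Ha^{n-1}(z).
\end{equation}

\begin{theorem}[Edwards and Kirby \cite{EK}]\label{thm:EK}
For $0<\delta<1/4$ there is $\eta>0$ with the following property. For every embedding $u:B_2\to\R^n$ with $\sup|u-\id|<\eta$ there is a homeomorphism $v$ of $\R^n$ such that $v=u$ on $B_{1-2\delta}$, $v=\id$ outside $B_{1-\delta}$, and $\sup|v-\id|\leq\delta^2$.
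\end{theorem}

This is a form of \cite[Theorem 5.1]{EK}. That theorem provides an embedding $u'$ of $D=B_{1-3\delta/2}$, close to the identity, which equals the identity on $\overline{B_{1-2\delta}}$ and equals $u$ outside a compact subset of $D$. One takes $v=u\circ(u')^{-1}$ on $u'(D)=u(D)$ and $v=\id$ elsewhere.

The {\it quasihyperbolic metric} $k_D$ of a domain $D\neq\R^n$ is the length metric with line element $|dy|/d(y)$, where $d(y)=\dist(y,\partial D)$. It satisfies
\begin{equation}\label{qh1}
\log\Bigl(1+\frac{|y-y'|}{d(y)}\Bigr)\leq k_D(y,y')\leq\frac{2|y-y'|}{d(y)},
\end{equation}
where the right inequality requires $|y-y'|\leq d(y)/2$. Moreover,
\begin{equation}\label{qh2}
\Bigl|\log\frac{|y-b|}{|y'-b|}\Bigr|\leq k_D(y,y')\quad\text{for every }b\notin D .
\end{equation}
Given a homeomorphism $\omega$ of $[0,\infty)$, a homeomorphism $v:D\to D'$ is called {\it $\omega$-solid} if $v$ and $v^{-1}$ have modulus of continuity $\omega$ in the quasihyperbolic metrics.

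\begin{theorem}[Tukia and V\"ais\"al\"a {\cite[Section 7]{TV}}]\label{thm:TV}
Let $n\neq4$, and let $v:D\to D'$ be an $\omega$-solid homeomorphism between proper subdomains of $\R^n$. Then there is a homeomorphism $\psi:D\to D'$ such that $k_{D'}(\psi(y),v(y))\leq1$ for all $y\in D$ and $\psi$ is $L_0$-bi-Lipschitz in the quasihyperbolic metrics. The constant $L_0$ depends only on $n$ and $\omega$.
\end{theorem}

\section{The Main Result}

\subsection{Existence theorem}\label{sec:exist}

Let $\Omega,\Omega'\subset\R^n$ be bounded domains with Lipschitz boundaries $\Gamma,\Gamma'$. Let $W:\Omega\times\M^n\to\R\cup\{\infty\}$ be jointly measurable and lower semicontinuous in $F$. We impose two conditions.

\smallskip
{\bf (a) quasiconvexity:} for almost every $x$ we have $W(x,\cdot)=W_1+W_2$, where $W_1$ is polyconvex and $W_2$ is quasiconvex and moderate. If $n=4$, then $W_2=0$. The summands and the constants in \eqref{mod} may depend on $x$ arbitrarily.

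\smallskip
{\bf (b) coercivity:} $W(x,F)\geq\alpha|F|^n+g(x)$ for some $\alpha>0$ and $g\in L_1(\Omega)$.

\smallskip
The class $\A$ is given by \eqref{classA}, with the boundary condition understood in the sense of traces.

\begin{theorem}[Existence theorem]\label{thm:main}
Assume that
\begin{enumerate}
\item $W$ satisfies {\bf (a)} and {\bf (b)};
\item $M$ satisfies \eqref{condM};
\item $\overline\varphi\in W^1_n(\Omega)$ is a homeomorphism of $\overline\Omega$ onto $\overline{\Omega'}$;
\item $\A\neq\emptyset$.
\end{enumerate}
Then $I(\varphi_0)=\inf_{\A}I$ for some $\varphi_0\in\A$. Every element of $\A$ is a homeomorphism of $\overline\Omega$ onto $\overline{\Omega'}$.
\end{theorem}

The semicontinuity result behind this theorem needs no summability of $M$.

\begin{theorem}\label{thm:lsc}
Let $W$ satisfy {\bf (a)} and {\bf (b)}, and let $M:\Omega\to[1,\infty)$ be measurable. Let $\varphi_k$ be embeddings of $\Omega$ with $K_I(D\varphi_k)\leq M$ a.e.\ that converge to $\varphi_0$ weakly in $W^1_n(\Omega)$. Then $K_I(D\varphi_0)\leq M$ a.e.\ and
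$$
I(\varphi_0)\leq\varliminf_{k\to\infty}I(\varphi_k).
$$
\end{theorem}

\begin{remark}\label{rem:old}
To recover the theorem of \cite{MV15}, redefine its integrand to be $\infty$ for $F\notin Q_{M_0(x)}$. The result is still polyconvex, because $|F|^n\leq M_0\det F$ is a closed convex condition on $(F,\det F)$. The class \eqref{classA} with $M=M_0^{n-1}\in L_1(\Omega)$ is then the class defined by \eqref{old}. In the same way $W_1$ can carry other constraints, such as $\det F=1$.
\end{remark}

\begin{remark}\label{rem:M}
If $M/\log(e+M)\in L_1(\Omega)$, then \eqref{condM} holds by dominated convergence. Much larger functions are also allowed. Take $T_1$ large and $T_{j+1}=\exp\exp(jT_j)$. Let $M=T_j$ on disjoint sets of measure $1/\log T_j$, and $M=1$ elsewhere. Then $\log M\notin L_1(\Omega)$. However, for $T=\exp(jT_j)$ the integral in \eqref{condM} is at most $|\Omega|T_j+2=o(\log T)$.
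\end{remark}

\subsection{Proof of the existence theorem}

The proof has three parts. Subsection~\ref{ss:limit} reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:lsc} and the invertibility of admissible deformations. Subsections~\ref{ss:boundary} and~\ref{ss:inj} establish invertibility. Subsections~\ref{ss:dist}--\ref{ss:lsc} prove Theorem~\ref{thm:lsc}, independently of the preceding ones.

\subsubsection{The limit of a minimizing sequence.}\label{ss:limit}

By {\bf (b)} and the Poincar\'e inequality, a minimizing sequence $\varphi_k\in\A$ is bounded in $W^1_n(\Omega)$. A subsequence converges weakly to a mapping $\varphi_0$ with the same trace. Lemma~\ref{lem:homeo} below shows that every element of $\A$ is a homeomorphism of $\overline\Omega$ onto $\overline{\Omega'}$. Theorem~\ref{thm:lsc} therefore applies and gives $\varphi_0\in\A$ and $I(\varphi_0)=\inf_\A I$.

\subsubsection{Behavior on the boundary.}\label{ss:boundary}

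\begin{lemma}\label{lem:boundary}
Every $\varphi\in\A$ extends continuously to $\overline\Omega$ and equals $\overline\varphi$ on $\Gamma$.
\end{lemma}

\begin{proof}
We use the classical monotonicity argument. Fix $x_0\in\Gamma$, a small $R>0$, and a coordinate $\varphi^i$. Let $c$ be the maximum of $\overline\varphi{}^i$ on $\Gamma\cap\overline{B(x_0,R)}$. The function $w=(\varphi^i-c)_+$, extended by zero outside $\Omega$, belongs to $W^1_n(B(x_0,R))$.

Every small sphere $S(x_0,r)$ meets the exterior of $\Omega$. Hence \eqref{morrey} gives, for almost all small $r$,
$$
\max_{S(x_0,r)}w^n\leq Cr\int\limits_{S(x_0,r)}|\nabla w|^n\,d\Ha^{n-1}.
$$
Since $\int_0 dr/r=\infty$, for each $\varepsilon>0$ there is such an $r$ with $w\leq\varepsilon$ on $S(x_0,r)$. The function $\zeta=(w-\varepsilon)_+\chi_{B(x_0,r)}$ then belongs to $W^1_n(\Omega)$ and has zero trace.

Replace $\varphi^i$ by $\zeta$ in $\varphi$. The Jacobian of the new mapping has integral zero, and it equals $J(x,\varphi)\chi_{\{\zeta>0\}}\geq0$. By finite distortion, $D\varphi=0$ a.e.\ on $\{\zeta>0\}$. Thus $\zeta=0$, that is, $\varphi^i\leq c+\varepsilon$ near $x_0$. Letting $\varepsilon,R\to0$ gives $\varlimsup_{x\to x_0}\varphi^i(x)\leq\overline\varphi{}^i(x_0)$. The lower bound is proved in the same way.
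\end{proof}

\subsubsection{Injectivity.}\label{ss:inj}

The next proof pushes test functions forward by means of the Piola identity, a device from the regularity theory of inverse deformations \cite{Sv,HM}. The additional point is a lower bound on the size of images, which lets us discard the set where $M$ is large.

\begin{lemma}\label{lem:inj}
Let $\varphi\in W^1_n(\Omega)$ be nonconstant with $N_\varphi\leq1$ a.e. Suppose that $K_I(D\varphi)\leq M$ a.e., where $M$ satisfies \eqref{condM}. Then $\varphi$ is injective.
\end{lemma}

\begin{proof}
{\it Step 1.} For $\theta\in C_0^\infty(\Omega)$ put $\theta_*(y)=\sum_{x\in\varphi^{-1}(y)}\theta(x)$. For every $\Psi\in C_0^\infty(\R^n;\R^n)$, the Piola identity and mollification give
$$
\int\limits_\Omega\theta\,(\operatorname{div}\Psi)(\varphi)\,J(x,\varphi)\,dx=-\int\limits_\Omega\nabla\theta\cdot\Adj D\varphi\;\Psi(\varphi)\,dx .
$$
By \eqref{area}, almost every $y\in\varphi(\Omega)$ has exactly one preimage $x$, and $J(x,\varphi)>0$ there. Also $\Adj D\varphi=0$ a.e.\ on the zero set of the Jacobian. The identity therefore says that $\theta_*\in W^1_1(\R^n)$, with
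\begin{equation}\label{push}
\nabla\theta_*(y)=(D\varphi(x)^{-1})^T\nabla\theta(x)\quad\text{for almost all }y=\varphi(x),
\end{equation}
and $\nabla\theta_*=0$ a.e.\ outside $\varphi(\Omega)$.

Suppose that a fiber, say $Z=\varphi^{-1}(0)$, has more than one point. Then $\Omega\cap\partial Z$ contains two points $p_0\neq p_1$. This is clear if $Z$ has empty interior. Otherwise $\Omega\cap\partial Z$ separates $\Omega$, which a single point cannot do. Choose disjoint closed balls $D_i\subset\Omega$ centered at $p_i$, and put $A_i=\varphi(D_i)$. The mapping $\varphi$ is not constant in any neighborhood of $p_i$.

Put $\Lambda(T)=\int_\Omega\min\{M,T\}\,dx$, and let $T\to\infty$ along a sequence for which $\Lambda(T)=o(\log T)$. Constants below do not depend on $T$. Set
$$
\gamma=\frac1{2n},\qquad\sigma=\frac1{8n^4},\qquad m=T^{-\gamma/2},\qquad\Sigma=\{M>T\},\qquad S_r=\partial B_r .
$$
Since $|\Sigma|\leq\Lambda(T)/T$, H\"older's inequality gives for large $T$
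\begin{equation}\label{bad}
\int\limits_\Sigma(|D\varphi|+|\Adj D\varphi|)\,dx\leq C|\Sigma|^{1/n}\leq T^{-\gamma},
\qquad
\int\limits_{\Omega\setminus\Sigma}K_I(D\varphi)\,dx\leq\Lambda(T).
\end{equation}

{\it Step 2.} We claim that there is $r_0\in(0,1)$ such that, for large $T$, the sets
$$
E_i=\{r\in(T^{-\sigma},r_0):\ \Ha^{n-1}(A_i\cap S_r)<m\},\qquad i=0,1,
$$
have length at most $T^{-\sigma}$.

Assume first that the boundary of some ball $D\subset D_i$ centered at $p_i$ misses $Z$. Take $r_0<\dist(0,\varphi(\partial D))$. Choose $\theta\in C_0^\infty(D)$ equal to $1$ near the compact set $\{x\in D:|\varphi(x)|\leq r_0\}$. Almost everywhere in $B_{r_0}$, the function $\theta_*$ is the indicator of $\varphi(D)$, and its gradient vanishes by \eqref{push}. The set $\varphi(D)\cap B_{r_0}$ has positive measure, because $\varphi$ has finite distortion and is not constant near $p_i$. Hence it has full measure in $B_{r_0}$. Since $\sigma(n-1)<\gamma/2$, the set $E_i$ is null for large $T$.

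Assume now that every sphere in $D_i$ centered at $p_i$ meets $Z$. For a set of radii of positive measure, bounded away from zero, \eqref{morrey} shows that $\varphi$ is $\frac1n$-H\"older on these spheres with a common constant. On each of them $\{|\varphi|<r\}$ contains a cap of radius $cr^n$. Thus, if $r_0$ is small, then for $r<r_0$
$$
|D_i\cap\{|\varphi|<r\}|\geq cr^{n(n-1)},\qquad|D_i\cap\{|\varphi|>r\}|\geq c .
$$
Put $X=\{x\in D_i:|\varphi(x)|\in E_i\}$. The coarea formula and the relative isoperimetric inequality in $D_i$ give
$$
\int\limits_X|D\varphi|\,dx\geq c\int\limits_{E_i}r^{(n-1)^2}dr\geq cT^{-\sigma(n-1)^2}|E_i| .
$$
On the other hand,
$$
\int\limits_XJ(x,\varphi)\,dx=\int\limits_{E_i}\Ha^{n-1}(A_i\cap S_r)\,dr\leq m .
$$
Since $|D\varphi|^n\leq K_I(D\varphi)^{n-1}J(x,\varphi)$, H\"older's inequality and \eqref{bad} yield
$$
\int\limits_X|D\varphi|\,dx\leq\Lambda(T)^{\frac{n-1}n}m^{\frac1n}+T^{-\gamma}\leq2T^{-\frac1{4n^2}}\log T .
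$$
The claim follows because $\sigma((n-1)^2+1)\leq\frac1{8n^2}$.

{\it Step 3.} Take $\theta\in C_0^\infty(\Omega)$ with $\theta=i$ on $D_i$. Then $\theta_*=i$ a.e.\ on $A_i$. Write $|\nabla\theta_*|=h_1+h_2$, where $h_2$ is the part carried by $\varphi(\Sigma)$. From \eqref{area}, \eqref{push} and \eqref{bad} we get
$$
\int\limits_{\R^n}h_1^n\,dy\leq C\Lambda(T),\qquad\int\limits_{\R^n}h_2\,dy\leq CT^{-\gamma}.
$$
For almost every $r\in(T^{-\sigma},r_0)\setminus(E_0\cup E_1)$, apply \eqref{potential} to $\theta_*$ on $S_r$ and average over $y\in A_0\cap S_r$ and over $y\in A_1\cap S_r$. For $h_1$ use H\"older's inequality. For $h_2$ use Fubini's theorem and $\int_{S_r}|y-z|^{2-n}d\Ha^{n-1}(y)=Cr$. The result is
$$
1\leq C\biggl(r\int\limits_{S_r}h_1^n\,d\Ha^{n-1}\biggr)^{1/n}+\frac Cm\int\limits_{S_r}h_2\,d\Ha^{n-1}.
$$
The last term exceeds $1/2$ only on a set of radii of length at most $CT^{-\gamma/2}\leq T^{-\sigma}$. Hence $\int_{S_r}h_1^n\geq c/r$ for all $r\in(T^{-\sigma},r_0)$ outside a set of length $3T^{-\sigma}$. Integrating in $r$ gives
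$$
C\Lambda(T)\geq\sigma\log T+\log r_0-3,
$$
which contradicts the choice of $T$.
\end{proof}

\begin{lemma}\label{lem:homeo}
Under the hypotheses of Theorem~\ref{thm:main}, every $\varphi\in\A$ is a homeomorphism of $\overline\Omega$ onto $\overline{\Omega'}$.
\end{lemma}

\begin{proof}
By invariance of domain, $\overline\varphi(\Omega)=\Omega'$ and $\overline\varphi(\Gamma)=\Gamma'$. By Lemma~\ref{lem:boundary}, $\varphi$ has the same degree as $\overline\varphi$, namely $\pm1$ on $\Omega'$ and $0$ outside $\overline{\Omega'}$. Thus $\varphi(\Omega)\supset\Omega'$. Since $|\Gamma'|=0$, Theorem~\ref{thm:fd} gives $N_\varphi\leq1$ a.e., and $N_\varphi=0$ a.e.\ outside $\overline{\Omega'}$.

By Lemma~\ref{lem:inj}, $\varphi$ is injective in $\Omega$, so $\varphi(\Omega)$ is open. This open set lies in $\overline{\Omega'}$, and hence in $\Omega'$. Therefore $\varphi$ is a continuous bijection of $\overline\Omega$ onto $\overline{\Omega'}$.
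\end{proof}

\subsubsection{Behavior of the distortion coefficient.}\label{ss:dist}

We turn to Theorem~\ref{thm:lsc}. Pass to a subsequence along which $I(\varphi_k)$ tends to its lower limit, $D\varphi_k$ generates a Young measure $\nu_x$, and $|D\varphi_k|^n\,dx$ converges weakly$^*$ to a finite measure $\mu$. By Theorem~\ref{thm:fd}, $\varphi_k\to\varphi_0$ locally uniformly.

\begin{lemma}\label{lem:dist}
For almost every $x$, the measure $\nu_x$ is supported in $\{K_I\leq M(x)\}$, and the mean value of each minor with respect to $\nu_x$ is the same minor of $D\varphi_0(x)$. Moreover, $K_I(D\varphi_0)\leq M$ a.e.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:young} to the distance from $F$ to the closed set $\{K_I\leq M(x)\}$. This proves the first assertion. The second follows from Theorems~\ref{thm:minors} and~\ref{thm:young}. Now Jensen's inequality gives
\begin{gather*}
|D\varphi_0|^n\leq\langle\nu_x,|F|^n\rangle\leq M^{n-1}J(x,\varphi_0),\\
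|\Adj D\varphi_0|\leq M^{\frac1n}\bigl\langle\nu_x,(\det F)^{\frac{n-1}n}\bigr\rangle\leq M^{\frac1n}J(x,\varphi_0)^{\frac{n-1}n}.
\end{gather*}
The last assertion follows from \eqref{cone}.
\end{proof}

\subsubsection{Almost quasiconformal embeddings.}

Fix $q$ with $\frac{n^2}{n+1}<q<n$, and note that $q>n-1$. The important feature of the next lemma is that $\K_\kappa$ and $c$ do not depend on $t$.

\begin{lemma}\label{lem:aqc}
For $\kappa\geq1$ there is $c=c(n,\kappa)\in(0,\kappa^{-1/n})$, and for each $t>1$ there is $\varepsilon(t)>0$, with the following property. Let $w\in W^1_n(B_4)$ be an embedding with finite distortion and $w(0)=0$. Put $a=(J(\cdot,w))_{B_1}^{1/n}$ and assume that
\begin{equation}\label{aqc}
a^n\geq\frac1t,\qquad(J(\cdot,w))_{B_4}\leq t,\qquad\bigl(|Dw|^q\chi_{\{Dw\notin Q_\kappa\}}\bigr)_{B_4}\leq\varepsilon(t).
\end{equation}
Then
\begin{enumerate}
\item[\rm(i)] the distance in $C(\overline{B_2})$ from $w/a$ to $\K_\kappa$ is at most $1/t$;
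\item[\rm(ii)] every ball $B\subset B_2$ of radius $1/2$ contains a set of measure at least $c$ on which $Dw\in Q_\kappa$ and $ca\leq|Dw|\leq a/c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t$. We first show that the distance in (i) tends to zero with $\varepsilon$, uniformly in $w$. Let $w_i$ satisfy \eqref{aqc} with $\varepsilon_i\to0$ in place of $\varepsilon(t)$, and put $\Sigma_i=\{Dw_i\notin Q_\kappa\}$. Then
\begin{equation}\label{split}
\int\limits_{B_4\setminus\Sigma_i}|Dw_i|^n\,dz\leq\kappa t|B_4|,\qquad\int\limits_{\Sigma_i}|Dw_i|^q\,dz\to0 .
\end{equation}

The oscillation of an embedding on a ball equals its oscillation on the bounding sphere. Let $B(z,2\rho)\subset B_4$ and $R=B(z,2\rho)\setminus B(z,\rho)$. Averaging \eqref{morrey} over the spheres in $R$ gives
$$
\osc_{B(z,\rho)}w_i\leq C\rho^{1-\frac nq}\|Dw_i\|_{L_q(R)}\leq C\|Dw_i\|_{L_n(R\setminus\Sigma_i)}+C\rho^{1-\frac nq}\|Dw_i\|_{L_q(\Sigma_i)} .
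$$
Among $N$ consecutive dyadic values of $\rho$, there is one for which the first term on the right is at most $C(\kappa t/N)^{1/n}$. For these $N$ values the second term tends to zero as $i\to\infty$. Since each $w_i$ is continuous, the sequence is equicontinuous at every point. A subsequence converges to a mapping $w$ locally uniformly and weakly in $W^1_{q,\loc}(B_4)$.

By \eqref{split}, $\chi_{B_4\setminus\Sigma_i}Dw_i\to Dw$ weakly in $L_n$, so $w\in W^1_n(B_4)$. For a test function $\theta\geq0$, Theorem~\ref{thm:minors} gives
$$
\int\theta|Dw|^n\,dz\leq\kappa\lim_{i\to\infty}\int\theta J(z,w_i)\,dz=\kappa\int\theta J(z,w)\,dz .
$$
Thus $Dw\in Q_\kappa$ a.e. The Jacobians are nonnegative and converge as distributions, hence weakly$^*$ as measures. Therefore $a_i^n\to a^n:=(J(\cdot,w))_{B_1}\geq1/t$, and $w$ is nonconstant. By Theorem~\ref{thm:qr} and the comment after it, $w$ is an embedding. Hence $w_i/a_i\to w/a\in\K_\kappa$, which proves (i).

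For (ii), let $b>0$ be the minimum of $|f(z)-f(z')|$ over $f\in\K_\kappa$ and $|z-z'|\geq1/2$. Choose $\varepsilon(t)$ so small that $\widetilde w=w/a$ is also within $b/4$ of $\K_\kappa$. Integration along parallel chords of $B$ of length at least $1/2$ gives
$$
\int\limits_B|D\widetilde w|\,dz\geq c_1 .
$$
Since $\widetilde w$ is bounded on $\overline{B_2}$, we also have $\int_BJ(z,\widetilde w)\,dz=|\widetilde w(B)|\leq C_1$. Here $c_1$ and $C_1$ depend only on $n$ and $\kappa$.

We estimate three parts of $\int_B|D\widetilde w|$:
\begin{itemize}
\item the set $\{Dw\notin Q_\kappa\}$ contributes at most $Ct^{1/n}\varepsilon(t)^{1/q}$;
\item the set $\{|D\widetilde w|<c_2\}$ contributes at most $c_2|B|$;
\item the set $\{Dw\in Q_\kappa,\ |D\widetilde w|>1/c_2\}$ contributes at most $c_2^{n-1}\kappa C_1$.
\end{itemize}
Choose $c_2=c_2(n,\kappa)$ and $\varepsilon(t)$ so that each bound is at most $c_1/4$. The rest of $B$ then has measure at least $c_1c_2/4$, which proves (ii).
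\end{proof}

\subsubsection{Bi-Lipschitz replacement.}

For an open set $U\subset B_1$ and $y\in U$, write $d(y)=\dist(y,\partial U)$ and let $\bar y\in\partial U$ be a nearest point.

\begin{lemma}\label{lem:replace}
Let $n\neq4$, and let $\K\subset C(\overline{B_2})$ be a compact set of embeddings. There is $L=L(n,\K)$ with the following property. Let $v$ be a homeomorphism of $\R^n$ and $U\subset B_1$ an open set. Suppose that for all $x\in\partial U$ and $0<r\leq1$ there is $a(x,r)>0$ such that the mapping
\begin{equation}\label{rescale}
v_{x,r}(z)=\frac{v(x+rz)-v(x)}{r\,a(x,r)}
\end{equation}
belongs to $\K$. Put $a(y)=a(\bar y,d(y))$. Then there is a homeomorphism $\psi$ of $\R^n$, equal to $v$ outside $U$, such that for all $y\in U$ and $x\notin U$
\begin{gather}
\frac{a(y)}L\leq\varliminf_{y'\to y}\frac{|\psi(y')-\psi(y)|}{|y'-y|}\leq\varlimsup_{y'\to y}\frac{|\psi(y')-\psi(y)|}{|y'-y|}\leq La(y),\label{stretch}\\
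e^{-1}\leq\frac{|\psi(y)-\psi(x)|}{|v(y)-v(x)|}\leq e .\label{ratio}
\end{gather}
\end{lemma}

\begin{proof}
For $0<s\leq1$ put
\begin{align*}
\omega_1(s)&=\min\{|f(z)-f(z')|:f\in\K,\ |z-z'|\geq s\},\\
\omega_2(s)&=\max\{|f(z)-f(z')|:f\in\K,\ |z-z'|\leq s\}.
\end{align*}
By compactness, $\omega_1(s)>0$, and $\omega_2(s)\to0$ as $s\to0$. Fix $y\in U$ and write $d=d(y)$, $a=a(y)$. Since $B(y,d)\subset B(\bar y,2d)$ and $v_{\bar y,d}\in\K$, we have
\begin{equation}\label{incl}
B(v(y),\omega_1(s)ad)\subset v(B(y,sd))\subset\overline{B(v(y),\omega_2(s)ad)}.
\end{equation}
Let $d'(p)=\dist(p,\partial v(U))$. From \eqref{incl} and $v(\bar y)\notin v(U)$ we obtain
\begin{equation}\label{dprime}
\omega_1(1)ad\leq d'(v(y))\leq\omega_2(1)ad .
\end{equation}

Let $D$ be a component of $U$. By \eqref{qh1}, \eqref{incl} and \eqref{dprime}, the mapping $v:D\to v(D)$ and its inverse are uniformly continuous in the quasihyperbolic metrics, with moduli depending only on $\K$. These are length metrics, so $v|_D$ is $\omega$-solid with $\omega$ depending only on $\K$. Define $\psi$ on each component by Theorem~\ref{thm:TV}, and put $\psi=v$ outside $U$.

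Inequality \eqref{ratio} follows from \eqref{qh2} with $b=v(x)$. It shows that the bijection $\psi$ is continuous, and hence a homeomorphism. It also shows that $d'(\psi(y))/d'(v(y))\in[e^{-1},e]$. The two limits in \eqref{stretch} lie between $L_0^{-1}d'(\psi(y))/d$ and $L_0d'(\psi(y))/d$. Now \eqref{dprime} gives \eqref{stretch}.
\end{proof}

\subsubsection{Jensen's inequality.}

\begin{lemma}\label{lem:jensen}
Let $n\neq4$, let $V$ be quasiconvex and moderate, and let $A\in\M^n_+$. Let $u_j$ be embeddings of $B_2$ with finite distortion that are bounded in $W^1_n(B_2)$ and converge uniformly to $z\mapsto Az$. Suppose that $|\{Du_j\notin Q_\kappa\}|\to0$ for some $\kappa$, and that $Du_j$ generates a Young measure $\nu$ independent of the point. Then
$$
V(A)\leq\int\limits_{\M^n_+}V\,d\nu .
$$
\end{lemma}

\begin{proof}
Replacing $u_j$ by $A^{-1}u_j$ and $V$ by $V(A\,\cdot)$, and increasing $\kappa$, we may assume that $A=\Id$. We may also assume that the right-hand side is finite. All integrals with respect to $\nu$ below are over $\M^n_+$. Put
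$$
J_j=J(\cdot,u_j),\qquad e_j=|Du_j|^q\chi_{\{Du_j\notin Q_\kappa\}} .
$$
Since $q<n$, we have $e_j\to0$ in $L_1(B_2)$. For each integer $t\geq10$ we shall choose an index $j=j(t)$ and modify $u_j$ to a test mapping for \eqref{qc}. Write $\delta=1/t$. Constants $C$ do not depend on $t$ or $j$.

\smallskip
{\it Step 1. The good set.} Let $G_0$ be the set of $x\in\overline{B_{1-3\delta}}$ such that
\begin{gather}
(J_j)_{B(x,r)}\leq t\quad\text{and}\quad(e_j)_{B(x,r)}\leq\varepsilon(t)\qquad\text{for all }r\leq1,\label{good1}\\
(J_j)_{B(x,r)}\geq1/t\qquad\text{for all }r\leq1/4 .\label{good2}
\end{gather}
By the maximal theorem, \eqref{good1} fails on a set of measure at most $C/t+C\|e_j\|_{L_1}/\varepsilon(t)$.

Let $S$ be the set of $x\in\overline{B_{1-3\delta}}$ that satisfy \eqref{good1} but not \eqref{good2}. For large $j$, uniform convergence and \eqref{area} give $(J_j)_{B(x,1/4)}\geq1/2$ for all $x\in\overline{B_1}$. Hence for every $x\in S$ and $s\in[1/t,1/2]$ there is $r\leq1/4$ with $(J_j)_{B(x,r)}=s$. Apply Lemma~\ref{lem:aqc}(ii) to $w(z)=(u_j(x+rz)-u_j(x))/r$. It shows that the set
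$$
Y_s=\{y\in B_2:\ cs^{1/n}\leq|Du_j(y)|\leq s^{1/n}/c\}
$$
meets $B(x,r)$ in measure at least $cr^n$. The maximal theorem now gives $|S|\leq C|Y_s|$. Integrating with respect to $ds/s$, we find
$$
|S|\log\frac t2\leq C\int\limits_{1/t}^{1/2}|Y_s|\,\frac{ds}s\leq C|B_2|\,2n\log\frac1c .
$$
Thus $|B_1\setminus G_0|\leq C/\log t$ for all sufficiently large $j$.

By the theorems of Lebesgue, Luzin and Egorov, for large $j$ there is a compact set $G\subset G_0$ with the following properties. The mapping $u_j$ is differentiable at the points of $G$, uniformly on $G$. The restriction $Du_j|_G$ is continuous and takes values in $Q_\kappa$, and $1/t\leq J_j\leq t$ on $G$. Finally,
\begin{equation}\label{small}
U=B_1\setminus G\quad\text{satisfies}\quad|U|\leq C/\log t .
\end{equation}

Choose a continuous function $V_t$ with compact support in $\M^n_+$ such that $0\leq V_t\leq V$, and $V_t=V$ on the compact set
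$$
P_t=\{F\in Q_\kappa:\ ct^{-1/n}\leq|F|\leq t^{1/n}/c\}.
$$
Note that $Du_j\in P_t$ on $G$. Put $\lambda_t=\sqrt{\log t}$. Now fix $j=j(t)$ so large that the above holds, that Theorem~\ref{thm:EK} applies to $u=u_j$, and that
\begin{align}
\int\limits_{B_1}V_t(Du)\,dx&\leq|B_1|\int V\,d\nu+\frac1t,\label{y1}\\
\int\limits_{B_1}(V_t(Du)-\lambda_t)_+\,dx&\leq|B_1|\int(V-\lambda_t)_+\,d\nu+\frac1t .\label{y2}
\end{align}
This is possible because $V_t$ is bounded and continuous. Let $v$ be the homeomorphism given by Theorem~\ref{thm:EK}. The objects $u$, $v$, $G$, $U$ now depend only on $t$.

\smallskip
{\it Step 2. A single compact family.} We have $\partial U\subset G\cup\partial B_1$. For $x\in\partial U$ and $0<r\leq1$ put
$$
a(x,r)=\begin{cases}(J_j)_{B(x,r)}^{1/n}&\text{if }x\in G\text{ and }r\leq\delta/4,\\1&\text{otherwise}.\end{cases}
$$
Then $t^{-1/n}\leq a(x,r)\leq t^{1/n}$. Let $\mathcal F_t$ be the family of all the rescaled mappings \eqref{rescale}.

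Every member of $\mathcal F_t$ lies within $8/t$ of $\K_\kappa$. There are three cases.
\begin{itemize}
\item If $x\in G$ and $r\leq\delta/4$, then $v=u$ on $B(x,4r)$, and Lemma~\ref{lem:aqc}(i) applies by \eqref{good1} and \eqref{good2}.
\item If $|x|=1$ and $r\leq\delta/4$, then $v_{x,r}=\id$.
\item If $r>\delta/4$, then $|v_{x,r}-\id|\leq2\delta^2/r\leq8/t$.
\end{itemize}

For fixed $t$, every sequence $v_{x_i,r_i}$ in $\mathcal F_t$ has a subsequence converging uniformly to an embedding. Indeed, we may assume that $x_i$, $r_i$ and $a(x_i,r_i)$ converge. If $\lim r_i>0$, the limit is a rescaling of $v$. If $r_i\to0$, the limit is an invertible linear mapping, by the choice of $G$ and because $v=\id$ near $\partial B_1$.

These two facts and the compactness of $\K_\kappa$ show that the closure $\K$ of $\bigcup_t\mathcal F_t$ is a compact set of embeddings. Lemma~\ref{lem:replace} therefore gives a homeomorphism $\psi=\psi_t$ satisfying \eqref{stretch} with a constant $L$ {\it independent of $t$}.

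\smallskip
{\it Step 3. The test mapping.} We have $\psi=u$ on $G$ and $\psi=\id$ outside $B_1$. At every point of $\R^n$, the upper and lower limits of the difference quotients of $\psi$ lie between two positive constants depending on $t$. In $U$ this is \eqref{stretch}. Outside $U$ it follows from \eqref{ratio}, because there $v$ is differentiable with differential in $P_t$. Hence $\psi$ and $\psi^{-1}$ are Lipschitz, and $\det D\psi>0$ a.e. Since $D\psi=Du$ a.e.\ on $G$, inequalities \eqref{qc} and \eqref{y1} give
\begin{equation}\label{test}
|B_1|V(\Id)\leq|B_1|\int V\,d\nu+\frac1t+\int\limits_UV(D\psi)\,dy .
\end{equation}

\smallskip
{\it Step 4. The energy of the replacement.} For almost every $y\in U$, the singular values of $D\psi(y)$ lie in $[a(y)/L,La(y)]$. In particular $D\psi(y)\in Q_{L^{2n}}$. If $a(y)=1$, then $V(D\psi(y))\leq C$ by the continuity of $V$.

Otherwise $\bar y\in G$ and $d(y)\leq\delta/4$. Apply Lemma~\ref{lem:aqc}(ii) with center $\bar y$ and scale $d(y)$. It shows that $B(y,d(y)/2)$ contains a set of measure at least $c\,d(y)^n$ on which
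$$
Du\in Q_\kappa,\qquad ca(y)\leq|Du|\leq a(y)/c .
$$
At each point $z$ of this set $Du(z)\in P_t$. Since $V$ is moderate,
$$
1+V(D\psi(y))\leq C(1+V(Du(z)))=C(1+V_t(Du(z))).
$$
In both cases, therefore,
$$
V(D\psi(y))\leq C+\frac C{d(y)^n}\int\limits_{B(y,d(y)/2)}V_t(Du)\,dz .
$$
If $|z-y|<d(y)/2$, then $z\in U$ and $\frac12d(y)\leq d(z)\leq\frac32d(y)$. Fubini's theorem and \eqref{y2} now yield
\begin{align*}
\int\limits_UV(D\psi)\,dy&\leq C|U|+C\int\limits_UV_t(Du)\,dz\\
&\leq C(1+\lambda_t)|U|+C\int(V-\lambda_t)_+\,d\nu+\frac Ct .
\end{align*}
By \eqref{small} and the $\nu$-integrability of $V$, the right-hand side tends to zero as $t\to\infty$. The lemma follows from \eqref{test}.
\end{proof}

\subsubsection{Semicontinuity of the functional.}\label{ss:lsc}

We return to the sequence of Subsection~\ref{ss:dist}. By Theorem~\ref{thm:young}, it remains to show that
\begin{equation}\label{pointwise}
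W(x,D\varphi_0(x))\leq\langle\nu_x,W(x,\cdot)\rangle\quad\text{for almost all }x\in\Omega .
\end{equation}
We use the localization of Kinderlehrer and Pedregal \cite{KP}. Almost every $x$ satisfies {\bf (a)}, the conclusions of Lemma~\ref{lem:dist}, and the following conditions:
\begin{itemize}
\item $\varphi_0$ is differentiable at $x$, and $M$ is approximately continuous at $x$;
\item $\varlimsup_{\rho\to0}\rho^{-n}\mu(\overline{B(x,2\rho)})<\infty$;
\item $x$ is a Lebesgue point of $y\mapsto\langle\nu_y,\theta\rangle$ for all $\theta$ in a fixed countable dense subset of $C_0(\M^n)$.
\end{itemize}
Fix such a point and put $A=D\varphi_0(x)$. If $\det A=0$, then $\langle\nu_x,|F|^n\rangle\leq M(x)^{n-1}\det A=0$. In this case $A=0$ and $\nu_x$ is the Dirac mass at $0$, so \eqref{pointwise} is trivial.

Let $\det A>0$. The function $W_1$ is bounded below by an affine function of the minors, and Jensen's inequality with Lemma~\ref{lem:dist} gives $W_1(A)\leq\langle\nu_x,W_1\rangle$. This completes the proof if $n=4$. For $n\neq4$ consider
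$$
u_j(z)=\frac{\varphi_{k_j}(x+\rho_jz)-\varphi_0(x)}{\rho_j},\qquad z\in B_2,
$$
where $\rho_j\to0$ and $k_j\to\infty$ sufficiently fast. By the choice of $x$ and a diagonal argument, these embeddings are bounded in $W^1_n(B_2)$, converge uniformly to $Az$, and their gradients generate $\nu_x$. With $\kappa=(M(x)+1)^{n-1}$ we have
$$
|\{Du_j\notin Q_\kappa\}|\leq|\{z\in B_2:M(x+\rho_jz)>M(x)+1\}|\to0 .
$$
Lemma~\ref{lem:jensen} and $W_2\geq0$ give $W_2(A)\leq\langle\nu_x,W_2\rangle$. Adding the two inequalities proves \eqref{pointwise}. Theorems~\ref{thm:lsc} and~\ref{thm:main} are proved. \qed

\section{Examples}

\subsection{Quasiconvex envelopes}

Let $W_0\in C^1(\M^n_+)$ satisfy \eqref{ballcond} and $W_0(F)\geq\alpha|F|^n+h(\det F)$, where $h\geq0$ is convex and $h(0_+)=\infty$. For $n=3$ one may take the two-well energy
$$
W_0(F)=1+\|F^TF-C_1\|^2\,\|F^TF-C_2\|^2+(\det F)^{-1},
$$
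with positive definite matrices $C_1,C_2$ and the Euclidean norm $\|\cdot\|$. For $A\in\M^n_+$ let $V(A)$ be the infimum of $(W_0(D\psi))_{B_1}$ over the test mappings $\psi$ in \eqref{qc}. Put $V=\infty$ outside $\M^n_+$. We check that $V$ satisfies the hypotheses of Theorem~\ref{thm:main} for $n\neq4$.

Jensen's inequality gives $V(A)\geq\alpha|A|^n+h(\det A)$, so $V$ is coercive and satisfies \eqref{barrier}. Replacing $\psi$ by $H\psi$ shows that $V$ inherits \eqref{gronwall} from $W_0$. Hence $V$ is moderate, continuous on $\M^n_+$, and lower semicontinuous on $\M^n$.

To verify \eqref{qc}, let $\psi$ be a test mapping for $A$, let $\varepsilon>0$, and let $x_0$ be a Lebesgue point of $D\psi$. Put $A_0=D\psi(x_0)$, and choose a test mapping $\theta$ for $A_0$ with $(W_0(D\theta))_{B_1}<V(A_0)+\varepsilon$. The mapping
$$
\theta_r(x)=x_0+rA_0^{-1}\theta\Bigl(\frac{x-x_0}r\Bigr)
$$
is a bi-Lipschitz homeomorphism of $B(x_0,r)$ fixing its boundary. By bounded convergence, for all small $r$,
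$$
\bigl(W_0(D(\psi\circ\theta_r))\bigr)_{B(x_0,r)}\leq(V(D\psi))_{B(x_0,r)}+2\varepsilon .
$$
By Vitali's theorem, finitely many disjoint balls of this kind cover $B_1$ up to measure $\varepsilon$. Modifying $\psi$ on them gives a new test mapping for $A$. Therefore $|B_1|V(A)\leq\int_{B_1}V(D\psi)\,dx+C\varepsilon$, with $C$ independent of $\varepsilon$.

Thus the minimization problem for $V$ has a homeomorphic solution in every nonempty class $\A$ satisfying \eqref{condM}. Unlike in \cite{CD}, there is no need to know whether the envelope is polyconvex.

\subsection{Quasiconvexity is necessary}

We recall the standard argument. Let $W(x,F)=V(F)$, with $V$ nonnegative and continuous on $\M^n_+$, and let $\psi$ be a test mapping for $A\in\M^n_+$. Fill $\Omega$, up to a null set, with disjoint balls of radius less than $1/k$. Put a rescaled copy of $\psi$ in each ball, and use $x\mapsto Ax$ elsewhere. The resulting homeomorphisms $\varphi_k$ are uniformly bi-Lipschitz, equal $Ax$ on $\Gamma$, and converge weakly to $Ax$. Moreover, $I(\varphi_k)=|\Omega|(V(D\psi))_{B_1}$. If $I$ is weakly lower semicontinuous on the classes $\A$ with constant $M$, then \eqref{qc} follows.

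Consequently, for $n\neq4$, a moderate coercive energy $V$ that is lower semicontinuous, and continuous on $\M^n_+$, gives a functional lower semicontinuous on all the classes $\A$ if and only if it is quasiconvex.

\subsection{The condition on the distortion is necessary}

Let $M:\Omega\to[1,\infty)$ violate \eqref{condM}. We construct a function $\widetilde M$ with the same distribution function, and a convex coercive $W$, for which the only minimizer with boundary data $\overline\varphi=\id$ is not injective.

Let $M^*$ be the nonincreasing rearrangement of $M$ on $(0,|\Omega|)$. There is $c>0$ with $\int\min\{M^*,T\}\geq c\log T$ for all large $T$. Taking $T=1/s$ gives $\int_s^{|\Omega|}M^*\geq c\log(1/s)-1$ for small $s$. In particular, $M^*$ is unbounded. Choose $\beta>0$ with $2\beta<|\Omega|$, $4\beta\leq c$ and $M^*(2\beta)\geq4$. For $0<s\leq2$ put
$$
k(s)=\frac14M^*(\beta s),\qquad H(s)=\exp\Bigl(-\int\limits_s^2k(\tau)\,d\tau\Bigr).
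$$
Then $k\geq1$ is nonincreasing, $H'=kH$, and $H(s)\leq Cs$. For $0<s\leq1$ define $\omega(s)=\int_1^2H(\lambda s)\,d\lambda$. Since $\omega'(s)=\int_1^2\lambda H'(\lambda s)\,d\lambda$, we have
$$
\omega(s)\leq\omega'(s)\leq2k(s)\omega(s),\qquad\omega'(s)\leq\frac{2H(2s)}s\leq C,\qquad\omega(0_+)=0 .
$$
Consequently, the mapping
$$
f(x)=\begin{cases}0,&|x|\leq1,\\[2pt]\dfrac{2\,\omega(|x|-1)}{\omega(1)}\,\dfrac x{|x|},&1<|x|\leq2,\\[6pt]x,&|x|>2,\end{cases}
$$
is Lipschitz. On the shell $1<|x|<2$, with $s=|x|-1$, its radial stretch is at least its tangential stretch. Hence
$$
K_I(Df(x))=\frac{|x|\,\omega'(s)}{\omega(s)}\leq4k(s)=M^*(\beta s).
$$
Off the shell, $K_I(Df)=1$.

Take a ball $B(x_0,2\rho)\Subset\Omega$ and put $\varphi(x)=x_0+\rho f((x-x_0)/\rho)$. For $|x-x_0|=\rho(1+s)$ with $0<s<1$, let $\tau(x)$ be the volume of $B(x_0,\rho(1+s))\setminus B(x_0,\rho)$. If $\rho$ is small, then $\tau(x)\leq\beta s$. Extend $\tau$ to a measure-preserving mapping of $\Omega$ onto $(0,|\Omega|)$, and put $\widetilde M=M^*\circ\tau$. Then $\widetilde M$ has the same distribution function as $M$, and $K_I(D\varphi)\leq\widetilde M$ a.e.

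The integrand $W(x,F)=|F-D\varphi(x)|^n$ is convex in $F$ and satisfies {\bf (a)} and {\bf (b)}. Its only minimizer in the class $\A$ defined by $\widetilde M$ and $\overline\varphi=\id$ is $\varphi$, which collapses a ball to a point. Hence Theorem~\ref{thm:main} holds for all rearrangements of a bound $M$ on the inner distortion if and only if $M$ satisfies \eqref{condM}.

\begin{thebibliography}{99}

\bibitem{AF} E.~Acerbi, N.~Fusco, Semicontinuity problems in the calculus of variations, {\it Arch. Rational Mech. Anal.} 86 (1984), 125--145.

\bibitem{AFGKK} K.~Astala, D.~Faraco, A.~Guerra, A.~Koski, J.~Kristensen, Lower semicontinuity, Stoilow factorization and principal maps, arXiv:2401.16138.

\bibitem{Ball77} J.~M.~Ball, Convexity conditions and existence theorems in nonlinear elasticity, {\it Arch. Rational Mech. Anal.} 63 (1977), 337--403.

\bibitem{Ball81} J.~M.~Ball, Global invertibility of Sobolev functions and the interpenetration of matter, {\it Proc. Roy. Soc. Edinburgh Sect. A} 88 (1981), 315--328.

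\bibitem{Ball02} J.~M.~Ball, Some open problems in elasticity, in {\it Geometry, Mechanics, and Dynamics}, Springer, 2002, 3--59.

\bibitem{BM} J.~M.~Ball, F.~Murat, $W^{1,p}$-quasiconvexity and variational problems for multiple integrals, {\it J. Funct. Anal.} 58 (1984), 225--253.

\bibitem{BKa} B.~Bene\v{s}ov\'a, M.~Kampschulte, Gradient Young measures generated by quasiconformal maps in the plane, {\it SIAM J. Math. Anal.} 47 (2015), 4404--4435.

\bibitem{BKr} B.~Bene\v{s}ov\'a, M.~Kru\v{z}\'ik, Characterization of gradient Young measures generated by homeomorphisms in the plane, {\it ESAIM Control Optim. Calc. Var.} 22 (2016), 267--288.

\bibitem{CD} S.~Conti, G.~Dolzmann, On the theory of relaxation in nonlinear elasticity with constraints on the determinant, {\it Arch. Ration. Mech. Anal.} 217 (2015), 413--437.

\bibitem{Dac} B.~Dacorogna, {\it Direct Methods in the Calculus of Variations}, 2nd ed., Springer, 2008.

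\bibitem{DS} S.~Dutta, A.~Schl\"omerkemper, Existence of homeomorphic minimizers via mappings of finite distortion in compressible magnetoelasticity, arXiv:2608.13323.

\bibitem{EK} R.~D.~Edwards, R.~C.~Kirby, Deformations of spaces of imbeddings, {\it Ann. of Math.} 93 (1971), 63--88.

\bibitem{FG} I.~Fonseca, W.~Gangbo, {\it Degree Theory in Analysis and Applications}, Oxford Univ. Press, 1995.

\bibitem{HM} D.~Henao, C.~Mora-Corral, Regularity of inverses of Sobolev deformations with finite surface energy, {\it J. Funct. Anal.} 268 (2015), 2356--2378.

\bibitem{HK05} S.~Hencl, P.~Koskela, Mappings of finite distortion: discreteness and openness for quasi-light mappings, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005), 331--342.

\bibitem{HK14} S.~Hencl, P.~Koskela, {\it Lectures on Mappings of Finite Distortion}, Lecture Notes in Math. 2096, Springer, 2014.

\bibitem{IO} T.~Iwaniec, J.~Onninen, Hyperelastic deformations of smallest total energy, {\it Arch. Ration. Mech. Anal.} 194 (2009), 927--986.

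\bibitem{KP} D.~Kinderlehrer, P.~Pedregal, Gradient Young measures generated by sequences in Sobolev spaces, {\it J. Geom. Anal.} 4 (1994), 59--90.

\bibitem{KRW} K.~Koumatos, F.~Rindler, E.~Wiedemann, Orientation-preserving Young measures, {\it Q. J. Math.} 67 (2016), 439--466.

\bibitem{MV15} A.~O.~Molchanova, S.~K.~Vodop$'$yanov, Variational problems of nonlinear elasticity in certain classes of mappings with finite distortion, arXiv preprint, August 2015.

\bibitem{MV20} A.~O.~Molchanova, S.~K.~Vodop$'$yanov, Injectivity almost everywhere and mappings with finite distortion in nonlinear elasticity, {\it Calc. Var. Partial Differential Equations} 59 (2020); arXiv:1704.08022.

\bibitem{Mor} C.~B.~Morrey, Quasi-convexity and the lower semicontinuity of multiple integrals, {\it Pacific J. Math.} 2 (1952), 25--53.

\bibitem{Mul} S.~M\"uller, Higher integrability of determinants and weak convergence in $L^1$, {\it J. Reine Angew. Math.} 412 (1990), 20--34.

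\bibitem{Ped} P.~Pedregal, {\it Parametrized Measures and Variational Principles}, Birkh\"auser, 1997.

\bibitem{Raj} K.~Rajala, Reshetnyak's theorem and the inner distortion, {\it Pure Appl. Math. Q.} 7 (2011), 411--424.

\bibitem{Resh} Yu.~G.~Reshetnyak, {\it Space Mappings with Bounded Distortion}, Amer. Math. Soc., 1989.

\bibitem{Sul} D.~Sullivan, Hyperbolic geometry and homeomorphisms, in {\it Geometric Topology}, Academic Press, 1979, 543--555.

\bibitem{Sv} V.~\v{S}ver\'ak, Regularity properties of deformations with finite energy, {\it Arch. Rational Mech. Anal.} 100 (1988), 105--127.

\bibitem{TV} P.~Tukia, J.~V\"ais\"al\"a, Lipschitz approximation and quasiconformal extension, {\it Ann. Acad. Sci. Fenn. Ser. A I Math.} 6 (1981), 303--342.

\bibitem{Vai} J.~V\"ais\"al\"a, {\it Lectures on $n$-Dimensional Quasiconformal Mappings}, Lecture Notes in Math. 229, Springer, 1971.

\bibitem{VG} S.~K.~Vodop$'$yanov, V.~M.~Gol$'$dshtein, Quasiconformal mappings and spaces of functions with generalized first derivatives, {\it Siberian Math. J.} 17 (1976), 399--411.

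\end{thebibliography}

\end{document}
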